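\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\bI}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{define}[theorem]{Definition}
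\newtheorem{assump}[theorem]{Assumption}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}\sloppy
\title{White noise fluctuations for products of random matrices with independent entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider products of $M$ independent $N\times N$ real or complex matrices whose entries are i.i.d.\ with a bounded density and a finite fourth moment. As $M,N\to\infty$ at any relative rate, we prove that the height function of the Lyapunov exponents has Gaussian fluctuations. The limiting covariance is that of white noise plus a rank one term proportional to the fourth cumulant. This removes the invariance hypothesis from the theorem of Gorin--Sun on complex Ginibre products and includes the square case left open there. The proof rests on a negative moment bound for minors in arbitrary bases and on martingales built from the rows of the factors.
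\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview of the results}

Let $W_1,W_2,\ldots$ be independent $N\times N$ matrices with i.i.d.\ entries distributed as $N^{-1/2}\xi$. For $n\le N$, let $Y_0$ consist of the first $n$ columns of the identity matrix, and set
\[
Y_m:=W_m\cdots W_1Y_0 .
\]
The square case is $n=N$. If $\mu_1^m\ge\cdots\ge\mu_n^m$ are the eigenvalues of $Y_m^*Y_m$, the Lyapunov exponents and their height function are
\[
\lambda_i^m:=\frac1m\log\mu_i^m,\qquad \cH_m(t):=\#\{i:\lambda_i^m\le t\}.
\]
We study $\cH_M$ as $N\to\infty$, where $M=M(N)\to\infty$ and $n/N\to\nu\in(0,1]$. In this limit the exponents fill the interval $J:=(\log(1-\nu),0)$.

In \cite{GS22}, Gorin--Sun discovered that for several unitarily invariant ensembles the fluctuations of $\cH_M$ have order $M^{-1/2}$ and contain a white noise component, however $M$ compares with $N$. For the model above, \cite[Theorem 4.17]{GS22} gives white noise on $J$ when $\xi$ is a complex Gaussian and $\nu<1$. The proof uses multivariate Bessel functions, and so depends on unitary invariance. For general entries and arbitrary relative growth, the strongest result we know is the law of large numbers of Hanin--Jiang in \cite{HJ25}. We determine the fluctuations under the hypotheses of that law of large numbers.

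\begin{assump}\label{ass}
The variable $\xi$ takes values in $\FF=\RR$ (and then $\beta:=1$) or $\FF=\CC$ (and then $\beta:=2$). It has a bounded density on $\FF$ and satisfies $\EE\xi=0$, $\EE|\xi|^2=1$ and $\EE|\xi|^4<\infty$. If $\FF=\CC$, it also satisfies $\EE\xi^2=0$.
\end{assump}

This assumption is in force throughout. We write $\kappa:=\EE|\xi|^4-1-2/\beta$ for the fourth cumulant.

\begin{theorem}\label{thm:main}
Let $M,N\to\infty$ at any relative rate. Then $M^{1/2}(\cH_M-\EE\cH_M)$ converges to the centered Gaussian field on $J$ with covariance
\[
\mathcal K(t,s)=\frac2\beta\,\delta(t-s)+\kappa\,e^{t+s}.
\]
More precisely, take finitely many $g_a\in C_c^\infty(\RR)$ and $\alpha_a\in(0,1]$, and set $m_a:=\lfloor\alpha_aM\rfloor$. The random variables
\[
\frac{m_a}{\sqrt M}\int g_a(t)\big(\cH_{m_a}(t)-\EE\cH_{m_a}(t)\big)\,dt
\]
converge jointly in distribution to a centered Gaussian vector with covariance
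\begin{equation}\label{eq:maincov}
(\alpha_a\wedge\alpha_b)\left[\frac2\beta\int_Jg_a(t)g_b(t)\,dt+\kappa\int_Jg_a(t)e^t\,dt\int_Jg_b(t)e^t\,dt\right].
\end{equation}
\end{theorem}

\subsection{Comparison with invariant ensembles}

For complex Gaussian entries we have $\beta=2$ and $\kappa=0$. Our model is then the Wishart model of \cite{GS22} with aspect ratio $1/\nu$, with the exponents shifted by $\log\nu$. The square case $\nu=1$ appears there as a heuristic extrapolation, which Theorem \ref{thm:main} confirms. The Brownian dependence on $\alpha$ in \eqref{eq:maincov} is the analogue of \cite[Theorem 5.1]{GS22}. For general entries, the white noise is universal but the full field is not: it retains the fourth moment of $\xi$ and nothing further.

The fourth moment hypothesis is needed for \eqref{eq:maincov} to be finite. The density hypothesis cannot simply be deleted either. If $\xi=\pm1$ and $N$ is even, then $W_2W_1=0$ with positive probability. For $M$ growing fast enough, the variables in Theorem \ref{thm:main} then tend to zero, while \eqref{eq:maincov} does not vanish.

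Our test functions are smooth and compactly supported, and we prove convergence in distribution; \cite{GS22} treats polynomials and convergence of moments. We do not address rough test functions, local statistics, or the Jacobi and fixed spectrum ensembles of \cite{GS22}.

\subsection{Central limit theorem for log-determinants}

We deduce Theorem \ref{thm:main} from a result on
\[
L_m(z):=\log\det(1+e^zY_m^*Y_m).
\]
The function $m^{-1}L_m(-mt)$ is a smoothed version of $\sum_i(\lambda_i^m-t)_+$. Define
\[
\bar u(t):=\min\big(\nu,(1-e^t)_+\big),\qquad \cC(u,v):=-\frac2\beta\log(1-u\wedge v)+\kappa uv .
\]

\begin{theorem}\label{thm:logdet}
Let $\alpha_a,m_a$ be as in Theorem \ref{thm:main}, and let $\sigma_a$ be finite signed measures on $\RR$ with compact support. The random variables
\[
M^{-1/2}\int\big(L_{m_a}(-m_at)-\EE L_{m_a}(-m_at)\big)\,d\sigma_a(t)
\]
converge jointly in distribution to a centered Gaussian vector with covariance
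\[
(\alpha_a\wedge\alpha_b)\iint\cC\big(\bar u(t),\bar u(s)\big)\,d\sigma_a(t)\,d\sigma_b(s).
\]
\end{theorem}

To prove this, we write $L_M$ as a sum of $M$ increments, one for each factor. The first term of $\cC$ is the covariance of a Brownian motion, and the white noise is its derivative. The difficulty lies in the conditional means of the increments. Without invariance, these depend on the singular vectors of the preceding product. We show that this dependence is polynomially small in $N$, which suffices when $M$ is at most a small power of $N$.

For longer products we also need the dependence not to accumulate. This comes from Theorem \ref{thm:minor}, which shows that the logarithm of a squared minor of $W_m$, taken in arbitrary orthonormal bases, is within $O(\log N)$ of the logarithm of its mean. Hence the expected future growth of a volume depends on the current subspace only up to $O(\log N)$, uniformly in the number of remaining factors.

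Finally, passing from $L_M$ to $\cH_M$ requires bounds at complex $z$. We obtain them from the Doob martingale of the characteristic polynomial, which takes values in real-rooted polynomials.

\subsection{Relation to the literature}

We first describe earlier results on the same questions.
\begin{itemize}
\item The limiting distribution of Lyapunov exponents was found in iterated limits by Newman and Isopi--Newman in \cite{New86,IN92}. Hanin--Paouris gave a quantitative version for real Gaussian entries in \cite{HP21}. They also proved joint normality of individual exponents when $M$ is sufficiently large in terms of $N$, and conjectured similar results for entries with bounded density and finite fourth moment. Hanin--Jiang obtained the law of large numbers under those hypotheses in \cite{HJ25}. Theorem \ref{thm:main} concerns global statistics and does not settle the conjecture on individual exponents.
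\item For fixed $M$, G\"otze--Naumov--Tikhomirov proved a central limit theorem with a fourth cumulant term for two factors in \cite{GNT17}, and Ahn treated $\beta$-Jacobi products in \cite{Ahn22}. For fixed $N$, see Benoist--Quint \cite{BQ16}. When both parameters grow, Hanin--Nica studied the norm of the image of a single vector in \cite{HN20}, and Drogin bounded gaps between exponents in \cite{Dro26}.
\end{itemize}
Our proofs draw on several existing ideas.
\begin{itemize}
\item Decomposing volume growth into one-step increments goes back at least to \cite{New86}. Using small ball estimates to compare singular values with the volume of a fixed frame is the method of \cite{HP21,HJ25}. The case of Theorem \ref{thm:minor} in which one frame consists of coordinate vectors is in \cite{HJ25}; we need both frames to be arbitrary. Section \ref{sec:long} is a block version of the martingale approximation of Gordin in \cite{Gor69}.
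\item Central limit theorems for one sample covariance matrix, proved through row martingales, are due to Bai--Silverstein in \cite{BS04}. The dependence of the fourth cumulant term on eigenvectors was analyzed by Najim--Yao in \cite{NY16}. We give a separate proof in the form needed here, moving the spectral parameter along a characteristic as von Soosten--Warzel do for Wigner matrices in \cite{vSW19}. The proof of Lemma \ref{lem:smin} is a continuous variant of the random rounding used by Livshyts in \cite{Liv21}.
\item The real-rootedness of partially averaged characteristic polynomials is the basis of the interlacing families of Marcus--Spielman--Srivastava in \cite{MSS15}.
\end{itemize}

\subsection{Organization of the paper}

Section \ref{sec:minor} contains the estimates on minors and on smallest eigenvalues. Section \ref{sec:step} analyzes multiplication by one factor. We prove Theorem \ref{thm:logdet} in Section \ref{sec:logdet} and Theorem \ref{thm:main} in Section \ref{sec:height}.

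Throughout, $N$ is sufficiently large. Constants $C,c>0$ may depend on the law of $\xi$ and on fixed parameters such as $\delta$ and $R$ below, but not on $M$ or $N$. We write $\av A:=N^{-1}\Tr A$. We use $\|A\|$ for the operator norm and $\|X\|_p$ for the $L^p$ norm of a random variable. The letter $W$ denotes a copy of $W_1$ with rows $w_1^*,\ldots,w_N^*$, and $S_i:=\sum_{l\le i}w_lw_l^*$, so that $S_N=W^*W$. For martingale differences $X_j$ and $p\ge2$ we use the Burkholder and Rosenthal inequalities \cite[Chapter 2]{HH80} in the form
\begin{equation}\label{eq:burk}
\Big\|\sum X_j\Big\|_p^2\le C_p\sum\|X_j\|_p^2,\qquad
\Big\|\sum X_j\Big\|_p\le C_p\Big\|\sum\EE_{j-1}X_j^2\Big\|_{p/2}^{1/2}+C_p\Big(\sum\|X_j\|_p^p\Big)^{1/p},
\end{equation}
where $\EE_{j-1}$ is the expectation given the past.

\section{Negative moments of minors}\label{sec:minor}

\subsection{Statement of the results}

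A $k$-frame is an $N\times k$ matrix over $\FF$ with orthonormal columns.

\begin{theorem}\label{thm:minor}
There are $p_0\in(0,1)$ and $C$ with the following property. Let $Z\not\equiv0$ be a linear combination, with non-negative deterministic coefficients, of variables $|\det(U^*WV)|^2$. Here $U,V$ are deterministic $k$-frames, and $0\le k\le N$ may vary between terms. Then $\EE(Z/\EE Z)^{-p_0}\le N^C$.
\end{theorem}

Applying Markov's inequality to both tails shows that, for $A\ge1$ and $p\ge1$,
\begin{equation}\label{eq:loglp}
\EE(Z/\EE Z)^{-p_0}\le e^A\quad\Longrightarrow\quad\|\log(Z/\EE Z)\|_p\le C_pA .
\end{equation}
Let $e_k(A)$ be the $k$th elementary symmetric polynomial in the eigenvalues of $A^*A$, and let $c_k:=\prod_{j=0}^{k-1}(1-j/N)$.

\begin{corr}\label{cor:ek}
(a) For deterministic $A,B$, the variable $e_k(AWB)$ is a combination of the kind in Theorem \ref{thm:minor}, and $\EE e_k(AWB)=k!N^{-k}e_k(A)e_k(B)$. In particular $\EE e_k(WB)=c_ke_k(B)$.

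(b) We have $\EE e_k(Y_m)=\binom nkc_k^m$. Any non-zero non-negative combination $Z$ of $e_0(Y_m),\ldots,e_n(Y_m)$ satisfies $\EE(Z/\EE Z)^{-p_0}\le N^{Cm}$.
\end{corr}

\begin{proof}
Distinct $k\times k$ minors of $W$ are orthogonal in $L^2$ and have second moment $k!N^{-k}$. By the Cauchy--Binet formula, it follows that $\EE|\det(U^*WV)|^2=k!N^{-k}$. Diagonalizing $A^*A$ and $BB^*$ gives
\[
e_k(AWB)=\sum_{|I|=|I'|=k}a_Ib_{I'}|\det(U_I^*WV_{I'})|^2,
\]
where $a_I,b_{I'}$ are products of eigenvalues and $U_I,V_{I'}$ are frames of eigenvectors. This proves (a). For a single $k$, part (b) follows by conditioning on one factor at a time. It extends to combinations by convexity of $x^{-p_0}$.
\end{proof}

We also need a lower bound on the smallest eigenvalue which fails with very small probability.

\begin{lemma}\label{lem:smin}
Given $\delta\in(0,1)$ and $A>0$, there is $\eps_0\in(0,1)$ such that the following holds. If $0\le\Gamma\le1$ is deterministic, $\av\Gamma\le1-\delta$ and $j\ge(1-\delta/8)N$, then
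\[
1-\Gamma+\Gamma^{1/2}S_j\Gamma^{1/2}\ge\eps_0
\]
with probability at least $1-e^{-AN}$.
\end{lemma}

\subsection{Quadratic forms}

Let $x$ have independent entries distributed as $\xi$ or as $\bar\xi$. For a matrix $A$, write $x^*Ax-\Tr A=D_A+F_A$ with
\[
D_A:=\sum_jA_{jj}(|x_j|^2-1),\qquad F_A:=\sum_{j\ne l}A_{jl}\bar x_jx_l .
\]
Direct expansion and \eqref{eq:burk} give
\begin{equation}\label{eq:qf}
\EE|v^*x|^4\le C|v|^4,\qquad \EE|D_A|^2\le C\sum_j|A_{jj}|^2,\qquad \EE|F_A|^4\le C\|A\|_{\HS}^4 .
\end{equation}
For Hermitian $A,B$ over $\FF$ we have $\EE D_AF_B=0$ and
\begin{equation}\label{eq:qfcov}
\EE F_AF_B=\frac2\beta\Big(\Tr AB-\sum_jA_{jj}B_{jj}\Big),\qquad
\Cov(x^*Ax,x^*Bx)=\frac2\beta\Tr AB+\kappa\sum_jA_{jj}B_{jj}.
\end{equation}
Bobkov--Chistyakov \cite{BC14} show that if independent vectors in $\RR^d$ have densities bounded by $K_j$, then their sum has a density bounded by $K$, where $K^{-2/d}=e^{-1}\sum_jK_j^{-2/d}$. Consequently,
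\begin{equation}\label{eq:dens}
\text{for every unit vector $v$, the density of $v^*x$ on $\FF$ is at most $C$.}
\end{equation}

For a random variable $X\ge0$, set $[X]:=(\EE X^{-1/16})^{-16}$. The reverse Minkowski inequality states that $[X+X']\ge[X]+[X']$.

\begin{lemma}\label{lem:neg}
There is $C_*$ such that, for every deterministic vector $a$ and matrix $B$ over $\FF$,
\[
\big[\,|a+Bx|^2\,\big]\ge|a|^2+\|B\|_{\HS}^2-C_*\|B\|^2 .
\]
\end{lemma}

\begin{proof}
We may assume $|a|^2+\|B\|_{\HS}^2=1$ and $\varrho:=\|B\|^2>0$. With $X:=|a+Bx|^2$ and $A:=B^*B$, we have
\[
X-1=2\Re(a^*Bx)+F_A+D_A,\qquad |B^*a|^2\le\varrho,\qquad\|A\|_{\HS}^2\le\varrho .
\]
By \eqref{eq:qf}, $\EE(X-1)^2\le C\varrho$, and the first two terms have fourth moment at most $C\varrho^2$. The inequality $e^{-y}\le1-y+y^2/2$ for $y\ge0$ gives $\EE e^{-sD_A}\le e^{Cs^2\varrho}$ for $s>0$, so $\PP(D_A<-1/4)\le e^{-c/\varrho}$. Hence $\PP(X<1/2)\le C\varrho^2$.

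Projecting $a+Bx$ onto a top singular vector of $B$ and using \eqref{eq:dens} gives $\EE X^{-1/4}\le C\varrho^{-1/4}$. By H\"older's inequality,
\[
\EE\big(X^{-1/16}\bI_{X<1/2}\big)\le C\varrho^{-1/16}\varrho^{3/2}\le C\varrho .
\]
For large $C$, the polynomial $1-(X-1)/16+C(X-1)^2$ is non-negative everywhere and dominates $X^{-1/16}$ on $X\ge1/2$. Thus $\EE X^{-1/16}\le1+C\varrho$, and $[X]\ge1-16C\varrho$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:minor}}

By convexity it suffices to treat $Z=|\det T|^2$, where $T:=U^*\Xi V$, $\Xi:=\sqrt NW$ and $k\ge1$. Here $\EE Z=k!$. Fix an integer $d\ge\max(C_*,1)$. Let $\Xi'$ be an independent $N\times d$ matrix of copies of $\xi$, and let $T':=(T,\ U^*\Xi')$, which has size $k\times(k+d)$. We first show that
\begin{equation}\label{eq:rect}
[\det T'T'^*]\ge k! .
\end{equation}

Let $y_1,\ldots,y_N\in\FF^{k+d}$ be the rows of $(\Xi V,\ \Xi')$. They are independent, and each is the image of a vector of $N+d$ copies of $\xi$ under a map with orthonormal rows. Write $y_I:=\bigwedge_{i\in I}y_i$. We claim that, for $0\le j\le k$, $0\le l\le N$ and any deterministic coefficients $a_I$,
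\begin{equation}\label{eq:wedge}
\Omega=\sum_{I\subset\{1,\ldots,l\},\,|I|=j}a_Iy_I\quad\text{satisfies}\quad\big[\,|\Omega|^2\,\big]\ge\frac{k!}{(k-j)!}\sum_I|a_I|^2 .
\end{equation}
This is trivial if $j=0$ or $l=0$. Otherwise write $\Omega=\Omega_0+\Omega_1\wedge y_l$, where $\Omega_0$ and $\Omega_1$ have degrees $j$ and $j-1$ and involve only $y_1,\ldots,y_{l-1}$. The map $y\mapsto\Omega_1\wedge y$ on $\FF^{k+d}$ has norm at most $|\Omega_1|$ and squared Hilbert--Schmidt norm $(k+d-j+1)|\Omega_1|^2$. Applying Lemma \ref{lem:neg} conditionally on $y_1,\ldots,y_{l-1}$, and then the reverse Minkowski inequality, we get
\[
\big[\,|\Omega|^2\,\big]\ge\big[\,|\Omega_0|^2+(k-j+1)|\Omega_1|^2\,\big]\ge\big[\,|\Omega_0|^2\,\big]+(k-j+1)\big[\,|\Omega_1|^2\,\big].
\]
Induction on $l$ proves \eqref{eq:wedge}. The exterior product of the rows of $T'$ has this form with $j=k$ and $l=N$. Its coefficients are the maximal minors of $U^*$, so $\sum|a_I|^2=1$. This proves \eqref{eq:rect}.

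It remains to remove the $d$ extra columns. We have
\[
\det T'T'^*\le|\det T|^2\big(1+\|T^{-1}\|^2\|\Xi'\|^2\big)^d .
\]
The determinant $\det T$ is almost surely non-zero and is affine in each entry $\Xi_{ab}$. Its logarithmic derivative in that entry is $(VT^{-1}U^*)_{ba}$. Given the other entries, this is therefore either $0$ or of the form $(\Xi_{ab}-z)^{-1}$. Since $\xi$ has bounded density, summing over $a,b$ gives $\EE\|T^{-1}\|^{1/2}\le CN^2$. Also $\EE\|\Xi'\|^2\le dN$. For $p_0:=1/(32d)$, the Cauchy--Schwarz inequality and \eqref{eq:rect} now yield
\[
\EE(Z/k!)^{-p_0}\le\Big(\EE(\det T'T'^*/k!)^{-2p_0}\Big)^{1/2}\Big(\EE\big(1+\|T^{-1}\|^2\|\Xi'\|^2\big)^{1/16}\Big)^{1/2}\le N^C .\qed
\]

\subsection{Proof of Lemma \ref{lem:smin}}

Let $r:=\lceil(1-\delta/4)N\rceil$. By \eqref{eq:qf}, $\PP(|w_l|^2>2)\le C/N$. So, outside an event of probability $2^N(C/N)^{\delta N/8}$, at least $r$ of $w_1,\ldots,w_j$ satisfy $|w_l|^2\le2$. We take a union bound over the at most $2^N$ choices of these rows. It then suffices to show that $\PP(\mathcal E)\le C^N\eps^{\beta\delta N/4}$ for small $\eps$, with $C$ independent of $\eps$. Here $\mathcal E$ is the event that $G:=1-\Gamma+\Gamma^{1/2}S_r\Gamma^{1/2}$ has trace at most $3N$ and an eigenvalue below $\eps^2$. Set
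\[
\mathcal O:=\{y\in\FF^N:\ 1/2\le|y|\le2,\ y^*Gy\le16\eps^2\}.
\]

On $\mathcal E$, choose a unit vector $v$ with $v^*Gv\le\eps^2$. Let $y:=v+\eps g$, where $g$ is an auxiliary Gaussian vector over $\FF$ with covariance $1/N$. The mean of $y^*Gy$ over $g$ is at most $4\eps^2$, so $y\in\mathcal O$ with probability at least $1/2$. Bounding the density of $y$ gives $\vol\mathcal O\ge c^N(\eps/\sqrt N)^{\beta N}$.

On the other hand, at least $\delta N/2$ eigenvalues of $1-\Gamma$ are at least $\delta/2$. Therefore the deterministic set $\{1/2\le|y|\le2,\ y^*(1-\Gamma)y\le16\eps^2\}$, which contains $\mathcal O$, has volume at most $C^NN^{-\beta N/2}\eps^{\beta\delta N/2}$. Each of its points satisfies $|\Gamma^{1/2}y|^2\ge1/8$. By \eqref{eq:dens}, the independent variables $\sqrt Nw_l^*\Gamma^{1/2}y$, $l\le r$, then have bounded densities, so $\PP(y\in\mathcal O)\le C^N\eps^{\beta r}$. Thus
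\[
\EE\vol\mathcal O\le C^NN^{-\beta N/2}\eps^{\beta N(1+\delta/4)},
\]
and Markov's inequality gives the required bound on $\PP(\mathcal E)$.\qed

\section{Multiplication by a single factor}\label{sec:step}

\subsection{Statement of the result}

Fix $\delta\in(0,1/2)$.

\begin{define}
A pair $(\Gamma,u)$, with $\Gamma$ Hermitian over $\FF$, is \emph{admissible} if
\[
0\le\Gamma\le1,\qquad 0\le u\le1-\delta,\qquad|\av\Gamma-u|\le N^{-3/5}.
\]
\end{define}

With $\gamma:=(1-u)^{-1}$ and $G:=1-\Gamma+\gamma\Gamma^{1/2}W^*W\Gamma^{1/2}$, define
\begin{equation}\label{eq:ell}
\ell:=\log\det G,\qquad\Gamma^+:=\gamma W\Gamma^{1/2}G^{-1}\Gamma^{1/2}W^* .
\end{equation}
Note that $0\le\Gamma^+\le1$. The distance of $\Gamma$ from a projection with constant diagonal is measured by
\[
\omega:=\av{\Gamma(1-\Gamma)}+\omega_{\rm d}(\Gamma,u),\qquad\omega_{\rm d}(\Gamma,u):=\Big(\frac1N\sum_j(\Gamma_{jj}-u)^2\Big)^{1/2}.
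\]
Primes denote the same quantities for a second pair $(\Gamma',u')$, formed with the same $W$.

\begin{theorem}\label{thm:step}
There are numbers $a_N(u)=O(N)$ such that the following hold uniformly over deterministic admissible pairs.
\begin{itemize}
\item[(a)] $|\EE\ell-a_N(u)|\le C(\omega+N^{-1/20})$.
\item[(b)] $\|\ell-\EE\ell\|_4\le C$, and $\|\ell-\EE\ell\|_p\le C_p\log N$ for all $p$.
\item[(c)] If $\Gamma\le\Gamma'$, then $\Cov(\ell,\ell')=\cC(u,u')+O(\omega+\omega')+o(1)$.
\item[(d)] If $\Gamma\le\Gamma'$ are projections of ranks $Nu$ and $Nu'$, then $\Var(\ell-\ell')\le C(u'-u+N^{-1/20})$.
\item[(e)] $\EE\,\omega_{\rm d}(\Gamma^+,u)\le CN^{-1/20}$.
\end{itemize}
\end{theorem}

The polynomial rate in (a) is what we need later. It holds with only four moments because $a_N(u)$ is allowed to depend on the whole law of $\xi$.

\subsection{Adding the rows one at a time}

For $0\le i\le N$, define
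\[
G_i:=1-\Gamma+\Gamma^{1/2}\big(1-\tfrac iN+\gamma S_i\big)\Gamma^{1/2},\qquad K_i:=\Gamma^{1/2}G_i^{-1}\Gamma^{1/2},\qquad r_i:=\av{K_i}-u .
\]
Then $G_0=1$, $K_0=\Gamma$ and $G_N=G$. We have $G_i\ge1-i/N$. For $i\ge(1-\delta/16)N$ we apply Lemma \ref{lem:smin}, with $\delta/2$ in place of $\delta$, once at the smallest such index. This gives $\eps_1>0$ such that, with probability at least $1-e^{-N}$, all $G_i$ and $G_i'$ are at least $\eps_1$. Set
\[
q(s):=\frac{\av{\Gamma\Gamma'}}{1-s\av{\Gamma\Gamma'}},\qquad\text{so that}\qquad\frac{dq}{ds}=q^2,\quad\int_0^1q(s)\,ds=-\log(1-\av{\Gamma\Gamma'}).
\]
Since $\av{\Gamma\Gamma'}\le1-\delta/2$, the function $q$ is bounded on $[0,1]$. Consider the conditions
\begin{equation}\label{eq:stop}
G_i\ge\eps_1,\quad|r_i|\le N^{-11/20},\quad\frac1N\sum_j(K_i-\Gamma)_{jj}^2\le N^{-1/2},\quad|\av{K_iK_i'}-q(i/N)|\le N^{-1/4}.
\end{equation}
We impose the first three for both pairs. We impose the last for $(\Gamma,\Gamma')$, $(\Gamma,\Gamma)$ and $(\Gamma',\Gamma')$, each with its own $q$. Let $\tau$ be the first $i$ at which one of these fails, with $\tau=\infty$ if there is none.

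Consider a step $i\le\tau\wedge N$. Abbreviate $K=K_{i-1}$, $r=r_{i-1}$ and $w=w_i$, and let $\EE_{i-1}$ denote expectation over $w$. Then $\|K\|\le C$. Put
\[
\Delta:=w^*Kw-u,\qquad B:=\frac{Kww^*K}{1+\Delta},\qquad\widetilde K:=K-B .
\]
We have $1+\Delta\ge\delta$ and $1+\gamma w^*Kw=\gamma(1+\Delta)$. By \eqref{eq:qf}, $\EE_{i-1}\Delta=r$ and $\EE_{i-1}\Delta^2\le C/N$. The Sherman--Morrison formula shows that $\widetilde K$ is the value of $K$ after $\gamma ww^*$ is added, so $0\le B\le K$. Subtracting $\Gamma/N$ then gives $K_i=\widetilde K(1-\widetilde K/N)^{-1}$. Since $B$ has rank one, we obtain
\begin{gather}
K_i-K=K^2/N-B+E,\qquad\Tr|E|\le C/N,\label{eq:Kstep}\\
\log\det G_i-\log\det G_{i-1}=\log\gamma+\log(1+\Delta)+\Tr\log(1-\widetilde K/N).\label{eq:Gstep}
\end{gather}
For a unit vector $v$, we have $\EE_{i-1}|\Delta||v^*w|^2\le CN^{-3/2}$ by \eqref{eq:qf}. Hence
\begin{equation}\label{eq:Bmean}
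\|\EE_{i-1}B-K^2/N\|\le CN^{-3/2}.
\end{equation}
Finally, let
\[
\vartheta_i:=\Tr B-\av{K^2}=\frac{w^*K^2w-\av{K^2}-\Delta\av{K^2}}{1+\Delta}.
\]
Writing $(1+\Delta)^{-1}=1+O(|\Delta|)$ in the last expression and using \eqref{eq:qf}, we find
\begin{equation}\label{eq:theta}
|\vartheta_i|\le C,\qquad\EE_{i-1}\vartheta_i^2\le C/N,\qquad|\EE_{i-1}\vartheta_i|\le C(|r|+1/N).
\end{equation}

\begin{lemma}\label{lem:stop}
We have $\PP(\tau\le N)\le CN^{-1/2}$.
\end{lemma}

\begin{proof}
The first condition in \eqref{eq:stop} has been treated. For the others, we show that the processes stopped at $\tau\wedge N$ satisfy them outside an event of the stated probability.

By \eqref{eq:Kstep}, $r_i-r_{i-1}=-\vartheta_i/N+O(N^{-2})$. By \eqref{eq:theta} and Doob's inequality, the maximum of the martingale part has $L^2$ norm $O(N^{-1})$. The drift per step is $O(|r_{i-1}|/N+N^{-2})$. Gronwall's inequality gives
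\[
\max_i|r_i|\le CN^{-3/5}+O_{L^2}(N^{-1}),
\]
which handles the second condition.

For the third, $\EE_{i-1}B_{jj}^2\le C\,\EE_{i-1}|(Kw)_j|^4\le CN^{-2}$. So the maximum of the martingale part of $(K_i)_{jj}$ has $L^2$ norm $O(N^{-1/2})$. By \eqref{eq:Bmean}, the drift of $K^2/N-B$ contributes $O(N^{-1/2})$ to each diagonal entry. The terms $E$ contribute at most $C$ in total to the $\ell^1$ norm of the diagonal. Hence $\EE\max_iN^{-1}\sum_j(K_i-\Gamma)_{jj}^2\le C/N$.

For the fourth, \eqref{eq:Kstep} gives
\[
\Tr K_iK_i'-\Tr KK'=\Tr(K^2/N-B)K'+\Tr K(K'^2/N-B')+\frac{|w^*KK'w|^2}{(1+\Delta)(1+\Delta')}+O(1/N).
\]
The third term is $\Tr BB'$, so all terms are bounded. The first two have conditional mean $O(N^{-1/2})$ by \eqref{eq:Bmean}. The third has conditional mean $\av{KK'}^2+O(N^{-1/2})$ by \eqref{eq:qf}. Comparing with $dq/ds=q^2$ through the inequalities of Doob and Gronwall gives $\max_i|\av{K_iK_i'}-q(i/N)|=O_{L^2}(N^{-1/2})$. Markov's inequality finishes the proof in each case.
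\end{proof}

\subsection{Proof of Theorem \ref{thm:step}}

Let $h(y):=\log(1+y)-y$ for $y\ge\delta-1$, and extend $h$ to $\RR$ with three bounded continuous derivatives. Then
\begin{equation}\label{eq:h}
|h(y)-h(y')|\le C|y-y'|(|y|+|y'|),\qquad|h'(y)+y|\le C|y|^{3/2},\qquad|h''(y)+1|\le C|y|.
\end{equation}
For $i\le\tau$, let $\psi_i:=\log(1+\Delta)-\EE_{i-1}\log(1+\Delta)$, and let $\psi_i:=0$ for $i>\tau$. On $y\ge\delta-1$, both $\log^2(1+y)$ and $\log^4(1+y)$ are at most $Cy^2$. So $\|\sum_i\psi_i\|_4\le C$ by \eqref{eq:burk}.

\medskip\noindent\textbf{Step 1: the conditional mean.} For $i\le\tau$, apply the notation of \eqref{eq:qf} to $x=\sqrt Nw$, and put $D:=D_\Gamma/N$ and $F:=F_K/N$. Norms in this step are conditional on the past. We have $\|D\|_2+\|F\|_4\le CN^{-1/2}$. By \eqref{eq:stop},
\[
\|\Delta-D-F\|_2\le|r|+CN^{-3/4}\le CN^{-11/20}.
\]
Thus \eqref{eq:h} gives $\EE_{i-1}h(\Delta)=\EE_{i-1}h(D+F)+O(N^{-21/20})$. Taylor expansion in $F$ gives
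\[
h(D+F)=h(D)-DF-\tfrac12F^2+O\big(|D|^{3/2}|F|+|D|F^2+|F|^3\big).
\]
The term $DF$ has mean zero. By H\"older's inequality the error has mean $O(N^{-5/4})$. Using \eqref{eq:qfcov} and \eqref{eq:stop}, we conclude that
\begin{equation}\label{eq:hmean}
\EE_{i-1}h(\Delta)=\EE h(D)-\frac1{\beta N}\Big(\av{K^2}-\frac1N\sum_j\Gamma_{jj}^2\Big)+O(N^{-21/20}).
\end{equation}

\medskip\noindent\textbf{Step 2: martingale approximation.} We have
\[
\Tr\log(1-\widetilde K/N)=-\av K+\frac{\av{K^2}}{2N}+\frac{\vartheta_i}N+O(N^{-2}),\qquad
\log(1+\Delta)=\psi_i+\av K-u+\EE_{i-1}h(\Delta).
\]
Insert these and \eqref{eq:hmean} into \eqref{eq:Gstep} and sum over $i$. On $\{\tau=\infty\}$ we obtain
\begin{equation}\label{eq:expand}
\ell=b+\sum_i\psi_i+\frac1N\sum_i\vartheta_i+O(N^{-1/20}),
\end{equation}
where $b$ is the deterministic number
\[
b:=N(\log\gamma-u)+N\,\EE h(D)+\frac1{\beta N}\sum_j\Gamma_{jj}^2+\Big(\frac1\beta-\frac12\Big)\log(1-\av{\Gamma^2}).
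\]
By \eqref{eq:theta}, the sum $N^{-1}\sum_{i\le\tau\wedge N}\vartheta_i$ is bounded and has $L^2$ norm $O(N^{-1/2})$.

To handle $\{\tau\le N\}$, expand $\det G$ in an eigenbasis $V$ of $\Gamma$. This writes it as a non-negative combination of the variables $e_{|I|}(WV_I)$. By Theorem \ref{thm:minor} and \eqref{eq:loglp},
\[
\|\ell-\log\EE\det G\|_p\le C_p\log N .
\]
By \eqref{eq:expand}, $\ell=b+O(1)$ with probability at least $1/2$. Hence $|b-\log\EE\det G|\le C\log N$, and so $\|\ell-b\|_p\le C_p\log N$. Lemma \ref{lem:stop} and H\"older's inequality now give
\begin{equation}\label{eq:approx}
\|\ell-b\|_4\le C,\qquad\Big\|\ell-b-\sum_i\psi_i\Big\|_2\le CN^{-1/20}.
\end{equation}
This proves (b).

\medskip\noindent\textbf{Step 3: the remaining claims.} Define $a_N(u)$ by replacing $\av{\Gamma^2}$ and every $\Gamma_{jj}$ by $u$ in the formula for $b$, including inside $D$. This changes $D$ by at most $C\omega N^{-1/2}$ in $L^2$. By \eqref{eq:h}, $|b-a_N(u)|\le C(\omega+N^{-3/5})$, so (a) follows from \eqref{eq:approx}.

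For (c), the variables $N\Delta^2$ are uniformly integrable, conditionally on the past. Indeed, by truncating $|x_j|^2$ we can write $\sqrt N\Delta$ as a term bounded in $L^4$ plus a term arbitrarily small in $L^2$. Since $|h(y)|\le C\min(|y|,y^2)$, we get $\EE_{i-1}h(\Delta)^2=o(1/N)$. By \eqref{eq:qfcov} and \eqref{eq:stop}, for $i\le\tau$,
\[
N\,\EE_{i-1}\psi_i\psi_i'=\frac2\beta q(i/N)+\frac\kappa N\sum_j\Gamma_{jj}\Gamma'_{jj}+o(1).
\]
Summing over $i$ and using \eqref{eq:approx} gives
\[
\Cov(\ell,\ell')=-\frac2\beta\log(1-\av{\Gamma\Gamma'})+\frac\kappa N\sum_j\Gamma_{jj}\Gamma_{jj}'+o(1).
\]
If $\Gamma\le\Gamma'$, then $0\le\av\Gamma-\av{\Gamma\Gamma'}\le\av{\Gamma(1-\Gamma)}\le\omega$, and (c) follows.

For (d), the three functions $q$ start at $u$, $u$ and $u'$. So $\av{(K-K')^2}\le C(u'-u+N^{-1/4})$ for $i\le\tau$. The logarithm is Lipschitz on $[\delta,\infty)$, and therefore
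\[
\EE_{i-1}(\psi_i-\psi_i')^2\le C\,\EE_{i-1}(\Delta-\Delta')^2\le CN^{-1}(u'-u+N^{-1/10}).
\]
Together with \eqref{eq:approx}, this gives (d).

For (e), consider the last step on $\{\tau\ge N\}$. There
\[
\Gamma^+_{NN}=\gamma w^*K_Nw=\gamma w^*\widetilde Kw+O(|w|^2/N)=\frac{u+\Delta}{1+\Delta}+O(|w|^2/N).
\]
Since $0\le\Gamma^+\le1$, Lemma \ref{lem:stop} gives $\EE(\Gamma^+_{NN}-u)^2\le CN^{-1/2}$. The rows of $W$ are exchangeable, so the same holds for every diagonal entry.\qed

\section{Central limit theorem for log-determinants}\label{sec:logdet}

\subsection{The expected determinant}

Let $\nu_N:=n/N$. For $m\ge0$ and $0<u<\nu_N$, set
\[
z_m(u):=\log\frac u{\nu_N-u}-m\log(1-u).
\]
This is an increasing bijection onto $\RR$, with $z_m'\ge m+4$ and $|z_m''|\le(z_m')^2$. Let $u_m$ be its inverse, and define
\[
\Phi_m(v,z):=\int_0^v(z-z_m(s))\,ds,\qquad\phi_m(z):=\Phi_m(u_m(z),z).
\]
Then
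\begin{equation}\label{eq:phi}
\phi_m'=u_m,\qquad0\le\phi_m''\le\frac1{m+4},\qquad|\phi_m'''|\le1,\qquad\Phi_m(v,z)\le\phi_m(z)-\frac m2(v-u_m(z))^2 .
\end{equation}

\begin{lemma}\label{lem:annealed}
Fix $C_0$. Uniformly in $m\le M$, $|z|\le C_0M$ and $0\le k\le n$, we have
\begin{equation}\label{eq:tail}
e^{kz}\,\EE e_k(Y_m)\le\exp\Big(N\phi_m(z)-\frac m{2N}(k-Nu_m(z))^2+CM\log N\Big).
\end{equation}
For $k=\lfloor Nu_m(z)\rfloor$, the left side is at least $\exp(N\phi_m(z)-CM\log N)$. Moreover,
\begin{equation}\label{eq:apriori}
\|L_m(z)-N\phi_m(z)\|_p\le C_pM\log N .
\end{equation}
\end{lemma}

\begin{proof}
By Corollary \ref{cor:ek},
\[
\log\EE e_k(Y_m)=\sum_{j<k}\Big(\log\frac{n-j}{j+1}+m\log(1-j/N)\Big).
\]
Comparing monotone sums with integrals gives $kz+\log\EE e_k(Y_m)=N\Phi_m(k/N,z)+O(M\log N)$. Changing $v$ by at most $1/N$ changes $N\Phi_m(v,z)$ by $O(M\log N)$. Together with \eqref{eq:phi}, this proves the first two claims. Since $e^{L_m(z)}=\sum_ke^{kz}e_k(Y_m)$, the last follows from Corollary \ref{cor:ek}(b) and \eqref{eq:loglp}.
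\end{proof}

From now on, fix $R\ge1$, let $|t|\le R$, and use Section \ref{sec:step} with $\delta:=e^{-R}/4$. If $u=u_M(-Mt)$ is at least $\nu_N/2$, then $-\log(1-u)\le R$. So in all cases $u_M(-Mt)\le1-2\delta$. Since $z_M(u)/M\to-\log(1-u)$ locally uniformly on $(0,\nu)$, monotonicity gives
\begin{equation}\label{eq:ulimit}
u_M(-Mt)\to\bar u(t)\quad\text{uniformly in }|t|\le R .
\end{equation}

\subsection{Statement of the martingale approximation}

Let $\cF_m:=\sigma(W_1,\ldots,W_m)$, and let $\EE_m$ now denote expectation given $\cF_m$. We treat two overlapping ranges of $M$, each with its own family of $\cF_m$-measurable matrices $\Gamma_m(u)$.
\begin{itemize}
\item \emph{Short products, $M\le N^{1/20}$.} For $0<u<\nu_N$ and $P_m:=Y_mY_m^*$, let
\[
\Gamma_m(u):=e^{z_m(u)}P_m\big(1+e^{z_m(u)}P_m\big)^{-1}.
\]
To $t$ we associate $u:=u_M(-Mt)$.
\item \emph{Long products, $M\ge N^{1/40}$.} For $k\le n$ with $k<N$, let $\Gamma_m(k/N)$ be the orthogonal projection onto the span of the first $k$ columns of $Y_m$. To $t$ we associate $u:=\lfloor Nu_M(-Mt)\rfloor/N$.
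\end{itemize}
In both cases $\Gamma_m(u)$ is increasing in $u$. Substituting $(\Gamma_{m-1}(u),u)$ and $W=W_m$ into \eqref{eq:ell} gives $\Gamma^+=\Gamma_m(u)$. For short products this uses $e^{z_m(u)}=\gamma e^{z_{m-1}(u)}$. Let $\ell_m(u)$ be the resulting value of $\ell$. Let $\omega_m(u)$ be the value of $\omega$ for $(\Gamma_m(u),u)$, and let $\mathcal A_m(u)$ be the event that this pair is admissible. Define the martingale differences
\[
X_m(u):=\bI_{\mathcal A_{m-1}(u)}\big(\ell_m(u)-\EE_{m-1}\ell_m(u)\big).
\]

\begin{prop}\label{prop:mart}
In either range, uniformly in $|t|\le R$ and with $u$ associated to $t$, we have
\begin{gather}
\Big\|L_M(-Mt)-\EE L_M(-Mt)-\sum_{m=1}^MX_m(u)\Big\|_1=o(M^{1/2}),\label{eq:mart}\\
\sum_{m=0}^{M-1}\Big(\EE\omega_m(u)+\PP\big(\mathcal A_m(u)^c\big)\Big)=o(M).\label{eq:omega}
\end{gather}
\end{prop}

Since $\sum X_m(u)$ is centered, it suffices to prove \eqref{eq:mart} with any deterministic number in place of $\EE L_M(-Mt)$.

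\subsection{Proof of Proposition \ref{prop:mart} for short products}

For $m\le M$ we have $|z_m(u)|\le CM$. At $z=z_m(u)$,
\[
L_m'=\Tr\Gamma_m,\qquad L_m''=\Tr\Gamma_m(1-\Gamma_m),
\]
and $|L_m'''|\le N$ on all of $\RR$. The function $f:=L_m-N\phi_m$ thus satisfies $|f'''|\le2N$. Approximate $f'$ and $f''$ by central differences with step $N^{-1/3}$, and use \eqref{eq:apriori}. This gives
\[
\|f'(z)\|_p\le C_pN^{1/3}M\log N,\qquad\|f''(z)\|_p\le C_pN^{2/3}M\log N .
\]
Now $M\le N^{1/20}$ and $1/3+1/20<2/5$. Taking $p$ large and using \eqref{eq:phi}, we see that with probability at least $1-N^{-10}$ the event $\mathcal A_m(u)$ holds and
\[
\av{\Gamma_m(1-\Gamma_m)}\le\frac1{m+4}+N^{-1/4}.
\]
With Theorem \ref{thm:step}(e), this gives $\EE\omega_m\le C/(m+1)+CN^{-1/20}$. Hence the sum in \eqref{eq:omega} is $O(\log M)$.

Conjugating $1+e^{z_m}P_{m-1}^{1/2}W_m^*W_mP_{m-1}^{1/2}$ by $(1+e^{z_{m-1}}P_{m-1})^{-1/2}$ shows that
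\[
\ell_m(u)=L_m(z_m(u))-L_{m-1}(z_{m-1}(u)).
\]
The number $L_0(z_0(u))$ is deterministic, and
\[
L_M(-Mt)-L_0(z_0(u))-Ma_N(u)-\sum_mX_m
=\sum_m\bI_{\mathcal A_{m-1}}(\EE_{m-1}\ell_m-a_N(u))+\sum_m\bI_{\mathcal A_{m-1}^c}(\ell_m-a_N(u)).
\]
By Theorem \ref{thm:step}(a), the first sum on the right has $L^1$ norm $O(\log M+MN^{-1/20})=O(\log M)$. By \eqref{eq:apriori}, $\|\ell_m\|_2\le CMN$, so the second has $L^1$ norm $o(1)$. This proves \eqref{eq:mart}.\qed

\subsection{Proof of Proposition \ref{prop:mart} for long products}\label{sec:long}

Let $z:=-Mt$ and $k_0:=Nu$, and define
\[
\mathcal W:=\{0\le k\le n:|k-k_0|\le N^{2/3}\}.
\]
For $k\in\mathcal W$, the pair $(\Gamma_m(k/N),k/N)$ is always admissible. Since $\Gamma_m$ is a projection, $\omega_m=\omega_{\rm d}\le1$. Theorem \ref{thm:step}(e) gives
\begin{equation}\label{eq:omegalong}
\EE_{m-1}\omega_m\le CN^{-1/20}\qquad(m\ge1),
\end{equation}
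which proves \eqref{eq:omega}.

\medskip\noindent\textbf{Step 1: the conditional means do not accumulate.} Fix $k\in\mathcal W$, and drop the argument $k/N$ from the notation. Let $T_m$ be the logarithm of $e_k$ of the first $k$ columns of $Y_m$. Then $T_0=0$ and $\ell_m=T_m-T_{m-1}+k\log\gamma$. Put $d_m:=\EE_{m-1}\ell_m$ and $\Sigma:=\sum_{m\le M}d_m$. We claim that, for all $p\ge2$,
\begin{equation}\label{eq:drift}
\|\Sigma-\EE\Sigma\|_p\le C_pM^{1/2}N^{-1/100}.
\end{equation}

For $m<M$, let $V$ be an $\cF_m$-measurable $k$-frame spanning the range of $\Gamma_m$, and let $A:=W_M\cdots W_{m+2}$. Then $T_M-T_m=\log e_k(AW_{m+1}V)$. Apply Corollary \ref{cor:ek}(a), Theorem \ref{thm:minor} and \eqref{eq:loglp} conditionally on $A$ and $V$. We get
\[
\EE_m(T_M-T_m)=\EE\log\big(k!N^{-k}e_k(A)\big)+O(\log N)
\]
almost surely, and the main term does not depend on $V$. Therefore
\begin{equation}\label{eq:osc}
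\EE_m\sum_{m<l\le M}d_l=\EE_m\sum_{m<l\le M}\ell_l\quad\text{is within $C\log N$ of a deterministic number.}
\end{equation}
This is also true for $m=M$.

Divide $\{1,\ldots,M\}$ into consecutive blocks of length $\lfloor N^{1/20}\rfloor$, the last one possibly shorter. Consider the martingale $\EE_m\Sigma$ at the endpoints of the blocks. By \eqref{eq:osc} and Theorem \ref{thm:step}(a), its increment over a block $\mathcal B$ is
\[
\text{a deterministic number}+O\Big(\log N+\sum_{m\in\mathcal B}\omega_{m-1}\Big).
\]
Since $0\le\omega_m\le1$, the bound \eqref{eq:omegalong} gives
\[
\EE\exp\sum_{m\in\mathcal B}\omega_{m-1}\le e\,(1+CN^{-1/20})^{|\mathcal B|}\le C .
\]
The increment is centered, so its $L^p$ norm is at most $C_p\log N$. By \eqref{eq:burk},
\[
\|\Sigma-\EE\Sigma\|_p\le C_p(1+MN^{-1/20})^{1/2}\log N .
\]
Since $M\ge N^{1/40}$, this implies \eqref{eq:drift}.

\medskip\noindent\textbf{Step 2: from volumes to $e_k(Y_M)$.} Let $A:=W_M\cdots W_2$. Given $A$, the variables $e_k(Y_M)$ and $e^{T_M}$ are both of the kind in Theorem \ref{thm:minor}, as functions of $W_1$. The ratio of their conditional means is $\binom nk$. Hence
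\[
\Big\|\log e_k(Y_M)-T_M-\log\binom nk\Big\|_p\le C_p\log N .
\]
Also $T_M-\EE T_M=\sum_mX_m(k/N)+\Sigma-\EE\Sigma$. By Theorem \ref{thm:step}(b), (d) and \eqref{eq:burk},
\[
\Big\|\sum_m\big(X_m(k/N)-X_m(u)\big)\Big\|_p\le C_p\big(M^{1/2}N^{-1/40}+M^{1/p}\log N\big).
\]
Take $p=200$. Combining these bounds with \eqref{eq:drift}, we find that
\[
\mathcal R_k:=\log e_k(Y_M)-\EE\log e_k(Y_M)-\sum_mX_m(u)
\]
satisfies $\|\mathcal R_k\|_{200}\le CM^{1/2}N^{-1/100}$ for each $k\in\mathcal W$. Since $|\mathcal W|\le N$,
\begin{equation}\label{eq:max}
\EE\max_{k\in\mathcal W}|\mathcal R_k|\le CM^{1/2}N^{-1/200}.
\end{equation}

\medskip\noindent\textbf{Step 3: summing over $k$.} Write $e^{L_M(z)}=Z_{\rm in}+Z_{\rm out}$, where $Z_{\rm in}:=\sum_{k\in\mathcal W}e^{kz}e_k(Y_M)$. By Lemma \ref{lem:annealed}, $\EE Z_{\rm out}\le e^{-cMN^{1/3}}\EE Z_{\rm in}$. Using Corollary \ref{cor:ek}(b), we get
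\[
\EE\log\Big(1+\frac{Z_{\rm out}}{Z_{\rm in}}\Big)\le C\,\EE\Big(\frac{Z_{\rm out}}{Z_{\rm in}}\Big)^{p_0/2}\le C(\EE Z_{\rm out})^{p_0/2}\big(\EE Z_{\rm in}^{-p_0}\big)^{1/2}=o(1).
\]
Finally,
\[
\Big|\log Z_{\rm in}-\sum_mX_m(u)-\log\sum_{k\in\mathcal W}e^{kz+\EE\log e_k(Y_M)}\Big|\le\max_{k\in\mathcal W}|\mathcal R_k| .
\]
The last logarithm is deterministic, so \eqref{eq:max} gives \eqref{eq:mart}.\qed

\subsection{Proof of Theorem \ref{thm:logdet}}

Passing to subsequences, we may assume that either $M\le N^{1/20}$ for all $N$ or $M>N^{1/20}$ for all $N$. In the first case all the products $Y_{m_a}$ are short, and in the second they are eventually all long. We may thus use one family $\Gamma_m(u)$ for every $a$. Choose $R$ so that $[-R,R]$ contains the supports of the $\sigma_a$. Let $u_a(t)$ be the number associated to $t$ for the product of length $m_a$. By \eqref{eq:mart}, the variables in the theorem differ by $o(1)$ in $L^1$ from
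\[
M^{-1/2}\sum_{m\le m_a}\int X_m(u_a(t))\,d\sigma_a(t).
\]
By Theorem \ref{thm:step}(b), the summands have bounded fourth moments. Since $M\to\infty$, the Lindeberg condition holds. The matrices $\Gamma_{m-1}(u)$ are ordered in $u$, so Theorem \ref{thm:step}(c) applies to every admissible pair of them. With \eqref{eq:omega} and \eqref{eq:ulimit}, it gives
\[
\frac1M\sum_{m\le m_a\wedge m_b}\EE_{m-1}\big[X_m(u_a(t))X_m(u_b(s))\big]\longrightarrow(\alpha_a\wedge\alpha_b)\,\cC(\bar u(t),\bar u(s))
\]
in $L^1$, uniformly in $t$ and $s$. The martingale central limit theorem \cite[Corollary 3.1]{HH80}, applied to linear combinations, completes the proof.\qed

\section{Fluctuations of the height function}\label{sec:height}

\subsection{A bound at complex arguments}

For $|\Im z|<\pi$, define $L_M(z)=\sum_i\log(1+e^z\mu_i^M)$ using the principal branch. Throughout this section $0\le\theta<\pi$ and $\eta:=\pi-\theta$. For $x\ge0$ we have $|1+xe^{\ii\theta}|\ge\cos(\theta/2)(1+x)\ge(\eta/\pi)(1+x)$, and hence
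\begin{equation}\label{eq:crude}
|\log(1+xe^{\ii\theta})-\log(1+x)|\le C/\eta .
\end{equation}

\begin{prop}\label{prop:complex}
Uniformly in $|t|\le R$ and $\theta$, we have
\[
\|L_M(-Mt+\ii\theta)-\EE L_M(-Mt+\ii\theta)\|_1\le CM^{20}\eta^{-4}.
\]
\end{prop}

If $M>N^{1/20}$, then \eqref{eq:apriori} and \eqref{eq:crude} bound the left side by $CM\log N+CN/\eta$, which suffices. Until Section \ref{sec:final} we therefore assume $M\le N^{1/20}$. The point in this range is that the bound does not involve $N$.

\subsection{The Doob martingale of the characteristic polynomial}

List the $MN$ rows of $W_1,\ldots,W_M$ in order, and let $\cG_s$ be generated by the first $s$ of them. Define
\[
Q(\zeta):=\det(1+\zeta Y_M^*Y_M),\qquad Q_s:=\EE[Q\mid\cG_s].
\]
Suppose that the $s$th row is $w^*$ and is the $i$th row of $W_m$. Put $S':=W_m^*W_m-ww^*$, and let $\EE'$ average over rows $i+1,\ldots,N$ of $W_m$. Let $\mathcal T$ be the linear map which multiplies $\zeta^k$ by $c_k$. A determinant is affine under rank one perturbations. So there are a scalar polynomial $A$ and a matrix polynomial $B$, both $\cG_{s-1}$-measurable, such that
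\begin{equation}\label{eq:pencil}
\mathcal T^{M-m}\,\EE'\det\big(1+\zeta Y_{m-1}^*(S'+yvv^*)Y_{m-1}\big)=A(\zeta)+y\,v^*B(\zeta)v\qquad(y\in\RR,\ v\in\FF^N).
\end{equation}
Explicitly, let $V_I$ be frames of eigenvectors of $P_{m-1}$, let $\mu_I$ be the product of the corresponding eigenvalues, and put $a_I:=\zeta^{|I|}c_{|I|}^{M-m}\mu_I$. Then
\begin{equation}\label{eq:AB}
A=\sum_Ia_I\,\EE'\det(V_I^*S'V_I),\qquad B=\sum_{I\ne\emptyset}a_I\,V_I\,\EE'\adj(V_I^*S'V_I)\,V_I^* .
\end{equation}
With $H_s:=B/A$, Corollary \ref{cor:ek}(a) gives
\begin{equation}\label{eq:Qs}
Q_s=A\,(1+w^*H_sw),\qquad Q_{s-1}=A\,(1+\av{H_s}).
\end{equation}

\begin{lemma}\label{lem:herglotz}
There are numbers $x_j\ge0$ and matrices $R_j\ge0$ such that
\[
A(\zeta)=\prod_{j=1}^n(1+x_j\zeta),\qquad H_s(\zeta)=\sum_{j=1}^n\frac{\zeta}{1+x_j\zeta}R_j .
\]
\end{lemma}

\begin{proof}
We use two known results. First, if $v_l$ are independent random vectors with finite second moments, then $\EE\det(x-\sum_lv_lv_l^*)$ has only real roots \cite[Theorem 4.1 and Corollary 4.4]{MSS15}. This is stated there for finitely supported vectors, but the expectation depends only on the matrices $\EE v_lv_l^*$. Adding deterministic vectors and shifting $x$ extends it to $\EE\det(x+B_0+\sum_lv_lv_l^*)$ for any Hermitian $B_0$. Second, if $\sum_jb_jx^j$ has only real roots, then so does $\sum_jb_jx^j/j!$; this is Laguerre's theorem, see \cite{PS14}.

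Since $c_k=N!\,N^{-k}/(N-k)!$, the substitution $x=1/\zeta$ and $j=N-k$ shows that $\mathcal T$ preserves real-rootedness. Hence \eqref{eq:pencil} has only real roots for all $y$ and $v$. The polynomial $A$ has non-negative coefficients and $A(0)=1$, so taking $y=0$ gives the first formula.

Fix $v$ and suppose that $f(x):=v^*H_s(1/x)v$ is not identically zero. By real-rootedness, $f$ takes no non-zero real value in the upper half-plane. Being an open map, it omits $0$ there as well, so $\Im f$ has constant sign. By \eqref{eq:AB}, $f(x)$ is positive and decreases to zero as $x\to+\infty$, so this sign is negative. A real rational function with these properties has only simple real poles, with positive residues. The poles lie among the points $-x_j$. As $v$ was arbitrary, the second formula follows.
\end{proof}

\begin{lemma}\label{lem:Hbound}
Let $\rho:=e^{-Mt}$. For each $s$, we have $\|H_s(\rho)\|\le C$ with probability at least $1-e^{-cN}$.
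\end{lemma}

\begin{proof}
Evaluate \eqref{eq:AB} at $\zeta=\rho$. Call $I$ bad if $|I|>(1-\delta)N$, or if $V_I^*S'V_I$ has an eigenvalue below a constant $\eps_0$ to be chosen. Then
\[
\|B\|\le\eps_0^{-1}A+\mathcal E,\qquad\mathcal E:=\sum_{I\ne\emptyset}a_I\,\EE'\big(\bI_{I\text{ bad}}\Tr\adj(V_I^*S'V_I)\big).
\]
We bound the expectation given $\cF_{m-1}$ of the last bracket, for $|I|=k$.

Suppose $k\le(1-\delta)N$. By Hadamard's inequality, the trace is at most $\det(1+S')\le\prod_l(1+|w_l|^2)$, which has second moment at most $C^N$. Apply Lemma \ref{lem:smin} with $\Gamma=V_IV_I^*$ and a sufficiently large exponent. For suitable $\eps_0$, the Cauchy--Schwarz inequality then gives the bound $e^{-2N}\le e^{-N}c_k$.

For larger $k$, the trace is a sum of $k$ principal minors, each of mean at most $c_{k-1}$. This gives the bound $kc_{k-1}\le N^2c_k$.

Now $\EE\sum_{|I|=k}a_Ic_k=\rho^k\EE e_k(Y_M)$ and $u_M(-Mt)\le1-2\delta$. So Lemma \ref{lem:annealed} gives $\EE\mathcal E\le e^{-cN}\EE Q(\rho)$. On the other hand, Jensen's inequality and Corollary \ref{cor:ek}(b) give
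\[
\EE\big(Q_{s-1}(\rho)/\EE Q(\rho)\big)^{-p_0}\le N^{CM}=e^{o(N)}.
\]
By Markov's inequality, $\mathcal E\le Q_{s-1}(\rho)/2$ outside an event of probability $e^{-cN}$. Since $Q_{s-1}=A+\av B\le(1+\eps_0^{-1})A+\mathcal E$, we then have $\mathcal E\le(1+\eps_0^{-1})A$. Therefore $\|B\|\le CA$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:complex}]
Let $\zeta:=\rho e^{\ii\theta}$. By Lemma \ref{lem:herglotz} and the Cauchy--Schwarz inequality,
\[
\|H_s(\zeta)\|\le(\pi/\eta)\|H_s(\rho)\|.
\]
The lemma also shows that $1+w^*H_s(\zeta)w$ and $1+\av{H_s(\zeta)}$ lie in the convex set $1+\{y:0\le\arg y\le\theta\}$. All points of this set have modulus at least $\eta/\pi$. In particular, no $Q_s$ has a zero off the negative real axis. We take the branch of $\log Q_s$ which is real on the positive axis. With $\Delta_s:=w^*H_s(\zeta)w-\av{H_s(\zeta)}$, Taylor's formula and \eqref{eq:Qs} give
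\[
\log Q_s(\zeta)-\log Q_{s-1}(\zeta)=\frac{\Delta_s}{1+\av{H_s(\zeta)}}+O(\eta^{-2}|\Delta_s|^2).
\]
Let $\mathcal D_s\in\cG_{s-1}$ be the event of Lemma \ref{lem:Hbound}. By \eqref{eq:qf}, the variables $\bI_{\mathcal D_s}\Delta_s$ are martingale differences with variance at most $C\eta^{-2}/N$. Summing over the $MN$ steps gives
\[
\EE\Big(\bI_{\bigcap_s\mathcal D_s}\big|\log Q(\zeta)-\log Q_0(\zeta)\big|\Big)\le CM^{1/2}\eta^{-2}+CM\eta^{-4}.
\]
The complement of $\bigcap_s\mathcal D_s$ has probability at most $MNe^{-cN}$. Both $Q$ and $Q_0$ are products of at most $n$ factors $1+x\zeta$ with $x\ge0$. So \eqref{eq:crude}, Corollary \ref{cor:ek}(b) and \eqref{eq:loglp} give
\[
\|\log Q(\zeta)-\log Q_0(\zeta)\|_2\le CM\log N+CN/\eta,
\]
and the complement contributes $o(1/\eta)$. Since $\log Q(\zeta)=L_M(-Mt+\ii\theta)$ and $Q_0$ is deterministic, the proposition follows.
\end{proof}

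\subsection{Proof of Theorem \ref{thm:main}}\label{sec:final}

For real $g\in C_c^\infty(\RR)$, define
\[
I_g(\theta):=\int g(t)\big(L_M(-Mt+\ii\theta)-\EE L_M(-Mt+\ii\theta)\big)\,dt .
\]
The Cauchy--Riemann equations and integration by parts give $I_g'(\theta)=(\ii/M)I_{g'}(\theta)$. As $\theta\uparrow\pi$, the quantity $\Im L_M(-Mt+\ii\theta)$ stays in $[0,\pi n]$ and converges to $\pi(n-\cH_M(t))$ for almost every $t$. Expand $I_g$ around $\theta=0$ by Taylor's formula, take imaginary parts, and let $\theta\uparrow\pi$. The bound \eqref{eq:crude} justifies the limit in the remainder. We obtain
\[
-\pi\int g\,(\cH_M-\EE\cH_M)\,dt=\Im\left[\sum_{j=0}^{21}\frac{(\ii\pi/M)^j}{j!}I_{g^{(j)}}(0)+\frac{(\ii/M)^{22}}{21!}\int_0^\pi(\pi-\theta)^{21}I_{g^{(22)}}(\theta)\,d\theta\right].
\]
By Proposition \ref{prop:complex}, the remainder has $L^1$ norm $O(M^{-2})$. Each $I_{g^{(j)}}(0)$ is real, and it is $O(M^{1/2})$ in probability by Theorem \ref{thm:logdet}. Only odd $j$ contribute, so
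\[
M\int g\,(\cH_M-\EE\cH_M)\,dt=-I_{g'}(0)+o(1)
\]
in probability. Apply this with $m_a$ in place of $M$, and then use Theorem \ref{thm:logdet} with $d\sigma_a=-g_a'(t)\,dt$. This gives joint convergence to a centered Gaussian vector with covariance
\[
(\alpha_a\wedge\alpha_b)\iint g_a'(t)\,g_b'(s)\,\cC(\bar u(t),\bar u(s))\,dt\,ds .
\]
To evaluate it, note that
\[
\bar u(t)=\int_J\bI_{t<x}\,e^x\,dx,\qquad-\log\big(1-\bar u(t)\wedge\bar u(s)\big)=\int_J\bI_{t<x}\bI_{s<x}\,dx .
\]
Since $\int g'(t)\bI_{t<x}\,dt=g(x)$, the covariance equals \eqref{eq:maincov}.\qed

\begin{thebibliography}{MSS15}

\bibitem[Ahn22]{Ahn22} A.~Ahn. Fluctuations of $\beta$-Jacobi product processes. \emph{Probab. Theory Related Fields}, 183, 2022.

\bibitem[BC14]{BC14} S.~G. Bobkov and G.~P. Chistyakov. Bounds on the maximum of the density for sums of independent random variables. \emph{J. Math. Sci.}, 199, 2014.

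\bibitem[BQ16]{BQ16} Y.~Benoist and J.-F. Quint. Central limit theorem for linear groups. \emph{Ann. Probab.}, 44, 2016.

\bibitem[BS04]{BS04} Z.~D. Bai and J.~W. Silverstein. CLT for linear spectral statistics of large-dimensional sample covariance matrices. \emph{Ann. Probab.}, 32, 2004.

\bibitem[Dro26]{Dro26} R.~Drogin. Quantitative Furstenberg theory for large random matrices. arXiv:2608.22543, 2026.

\bibitem[GNT17]{GNT17} F.~G\"otze, A.~Naumov, and A.~Tikhomirov. Distribution of linear statistics of singular values of the product of random matrices. \emph{Bernoulli}, 23, 2017.

\bibitem[Gor69]{Gor69} M.~I. Gordin. The central limit theorem for stationary processes. \emph{Dokl. Akad. Nauk SSSR}, 188, 1969.

\bibitem[GS22]{GS22} V.~Gorin and Y.~Sun. Gaussian fluctuations for products of random matrices. \emph{Amer. J. Math.}, 144(2):287--393, 2022. Theorem numbers refer to arXiv:1812.06532.

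\bibitem[HH80]{HH80} P.~Hall and C.~C. Heyde. \emph{Martingale limit theory and its application}. Academic Press, 1980.

\bibitem[HJ25]{HJ25} B.~Hanin and T.~Jiang. Global universality of singular values in products of many large random matrices. arXiv:2503.07872, 2025.

\bibitem[HN20]{HN20} B.~Hanin and M.~Nica. Products of many large random matrices and gradients in deep neural networks. \emph{Comm. Math. Phys.}, 376, 2020.

\bibitem[HP21]{HP21} B.~Hanin and G.~Paouris. Non-asymptotic results for singular values of Gaussian matrix products. \emph{Geom. Funct. Anal.}, 31, 2021.

\bibitem[IN92]{IN92} M.~Isopi and C.~M. Newman. The triangle law for Lyapunov exponents of large random matrices. \emph{Comm. Math. Phys.}, 143(3):591--598, 1992.

\bibitem[Liv21]{Liv21} G.~V. Livshyts. The smallest singular value of heavy-tailed not necessarily i.i.d.\ random matrices via random rounding. \emph{J. Anal. Math.}, 145, 2021.

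\bibitem[MSS15]{MSS15} A.~W. Marcus, D.~A. Spielman, and N.~Srivastava. Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem. \emph{Ann. of Math.}, 182, 2015.

\bibitem[New86]{New86} C.~M. Newman. The distribution of Lyapunov exponents: exact results for random matrices. \emph{Comm. Math. Phys.}, 103(1):121--126, 1986.

\bibitem[NY16]{NY16} J.~Najim and J.~Yao. Gaussian fluctuations for linear spectral statistics of large random covariance matrices. \emph{Ann. Appl. Probab.}, 26, 2016.

\bibitem[PS14]{PS14} G.~P\'olya and I.~Schur. \"Uber zwei Arten von Faktorenfolgen in der Theorie der algebraischen Gleichungen. \emph{J. Reine Angew. Math.}, 144, 1914.

\bibitem[vSW19]{vSW19} P.~von Soosten and S.~Warzel. Random characteristics for Wigner matrices. \emph{Electron. Commun. Probab.}, 24, 2019.

\end{thebibliography}
\end{document}
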